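\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\Large\bf Non-uniqueness for the Backward Stochastic\\ 2D Navier-Stokes Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We prove that the unforced backward stochastic Navier-Stokes equation on the two-dimensional torus is ill-posed in the energy class. There is a smooth terminal value with deterministic kinetic energy that has a continuum of adapted solutions, all smooth in space and all satisfying the energy identity. The same happens for one Fourier mode with a random amplitude that has moments of every order. We also find, up to a logarithm, how many moments of the $H^1$ norm restore well-posedness at a large Reynolds number $R$: the critical order lies between $cR$ and $CR\log R$.

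\medskip
\noindent{\bf Keywords:} BSDE; SPDE; Navier-Stokes equation; non-uniqueness; locally monotone; Lyapunov condition

\section{Introduction}

Backward stochastic differential equations (BSDEs) have been a basic tool in stochastic control and mathematical finance since the work of Pardoux and Peng \cite{PP90}. Backward stochastic partial differential equations (BSPDEs) first appeared in filtering and in the control of partially observed diffusions \cite{B83,P79}. A central model with a non-monotone drift is the backward stochastic Navier-Stokes equation
\[
du_t=-[\nu\Delta u_t-(u_t\cdot\nabla)u_t-\nabla \mathsf p_t]\,dt+Z_t\,dW_t,\qquad \dv u_t=0,\qquad u_T=\xi .
\]
In two dimensions it was solved for bounded terminal values by Sundar and Yin \cite{SY09} in bounded domains, and by Qiu, Tang and You \cite{QTY12} on the torus. Liu and Zhu \cite{LZ19} proved well-posedness for a general class of BSPDEs on a Gelfand triple $V\subset H\subset V^*$, under local monotonicity and a Lyapunov condition. Their theorem requires $\xi\in L^\infty(\Omega;V)$.

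The forward theory needs nothing of this kind. Local monotonicity gives pathwise uniqueness for all initial values in $H$, in particular for the stochastic 2D Navier-Stokes equation \cite{LR10,LR15}. In \cite[Remark 2.3]{LZ19} the difference is attributed to the lack of a stopping time argument for backward equations. The same obstacle is known in finite dimensions, where Bahlali \cite{Ba02} treated unbounded data by restricting the growth of the local Lipschitz constant. This leaves a basic question: is the backward stochastic 2D Navier-Stokes equation well-posed for terminal values of finite energy, or at least of bounded energy?

The main aim of this paper is to show that the answer is no. Uniqueness fails when $\xi$ is a single circular vortex with fixed energy and random radius. It also fails when $\xi$ is the shear flow $(\sin 2x_2,0)$ times a random variable with all moments finite. There is no external force, and the solutions are smooth in space up to the terminal time. In the other direction, we prove existence and uniqueness when $\|\xi\|_H\le R\nu$ and $\|\xi\|_V$ has a moment of order $CR\log R$. The vortex has a moment of order $cR$, so this is optimal up to the logarithm. To our knowledge, no example of non-uniqueness for the unforced backward equation in two dimensions has appeared before.

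Let us describe the mechanism and its sources. Deriving non-uniqueness from the instability of a self-similar flow is an idea of Jia and \v Sver\'ak \cite{JS15} and of Vishik \cite{V18}. Albritton, Bru\'e and Colombo \cite{ABC22} used Vishik's unstable vortex to construct distinct Leray solutions of the forced 3D equation. A computer-assisted proof without force, for singular 3D data, was announced in \cite{HWY25}. In two dimensions the method gives Leray solutions when the dissipation is weaker than the Laplacian \cite{AC23}. With the full Laplacian it cannot, since Leray solutions are unique; the dissipation of a self-similar flow diverges logarithmically.

The new point here is that the martingale term of a backward equation removes both this obstruction and the need for a force. The Brownian motion performs a sequence of trials that accumulate at time $T$, and each success makes the vortex slightly smaller. The concentrating flow is seen only while all trials succeed, and conditional expectation sustains it. Almost surely some trial fails, so almost every path is regular and the expected dissipation is finite. If the instability during one trial outweighs the probability of success, a perturbation still comes in from the infinitely distant end of the sequence.

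The unstable flows we use are known. The vortex is a smoothed piecewise constant vortex, as in Castro, Faraco, Mengual and Solera \cite{CFMS24}, and the analysis of the shear flow goes back to Meshalkin and Sinai \cite{MS61}. We include short proofs for both. The use of a symmetry to control the Biot-Savart law on $L^2(\R^2)$ comes from \cite{V18}. The well-posedness proof uses Nash's smoothing estimate \cite{N58} and Yudovich's $L^m$ argument \cite{Y63}. Section 2 contains the results and their proofs, and Section 3 gives some consequences.

\section{Main Result}

Let $\T^2=\R^2/2\pi\Z^2$, and write $\|\cdot\|_m$ for the $L^m$ norm. Let $H$ be the space of divergence free fields in $L^2(\T^2;\R^2)$ with mean zero. Let $V=H\cap H^1$, with $\|v\|_V=\|\nabla v\|_2=\|\curl v\|_2$. This gives the Gelfand triple
\[
V\subset H\subset V^* .
\]
We denote by $B(v,w)$ the Leray projection of $(v\cdot\nabla)w$. Ladyzhenskaya's inequality $\|v\|_4^2\le C\|v\|_H\|v\|_V$ implies $\|B(v,v)\|_{V^*}\le C\|v\|_H\|v\|_V$.

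Let $\{W_t\}_{t\ge0}$ be a real Brownian motion on a complete probability space $(\Omega,\mathcal F,\mathbb P)$, with augmented natural filtration $\{\mathcal F_t\}$. We write $E_t=E[\,\cdot\,|\mathcal F_t]$, and always take predictable versions of processes defined by conditional expectations. Consider
\begin{equation}\label{NS}
du_t=-[\Delta u_t-B(u_t,u_t)]\,dt+Z_t\,dW_t,\quad t\in[0,T],\qquad u_T=\xi .
\end{equation}
A general viscosity $\nu$ reduces to this case by passing to $\nu^{-1}u_{t/\nu}$. Thus a bound for $\|\xi\|_H$ plays the role of a Reynolds number.

\begin{defn}\label{def}
Let $\xi\in L^2_{\mathcal F_T}(\Omega;H)$. A solution of \eqref{NS} is a predictable pair
\[
u\in L^2(\Omega;C([0,T];H))\cap L^2(\Omega\times[0,T];V),\qquad Z\in L^2(\Omega\times[0,T];H)
\]
such that almost surely, for all $t$,
\[
u_t=\xi+\int_t^T[\Delta u_r-B(u_r,u_r)]\,dr-\int_t^TZ_r\,dW_r\quad\text{in }V^* .
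\]
\end{defn}

Since $u$ determines $Z$, we also call $u$ a solution. By It\^o's formula \cite[Theorem 4.2.5]{LR15} and localization, every solution satisfies the energy identity
\begin{equation}\label{energy}
\|u_t\|_H^2+E_t\int_t^T\big(2\|u_r\|_V^2+\|Z_r\|_H^2\big)dr=E_t\|\xi\|_H^2 .
\end{equation}
We recall the known result (\cite[Theorem 2.2]{LZ19}, see also \cite{QTY12} and Section 3.1).

\medskip
(WP) \emph{If $\xi\in L^\infty_{\mathcal F_T}(\Omega;V)$, then \eqref{NS} has a unique solution in $L^\infty(\Omega\times[0,T];V)$.}
\medskip

A \emph{circular vortex} is a field on $\R^2$ of the form $\alpha(|x|)x^\perp$. A field supported in $(-\pi,\pi)^2$ is also regarded as a field on $\T^2$. Our main result is the following.

\begin{thm}\label{main}
There are constants $c,R_0>0$ and a smooth circular vortex $U$, supported in $\{|x|\le2\}$, such that the following holds for every $T>0$.

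(i) For each $R\ge R_0$ there is an $\mathcal F_T$-measurable $\rho$ with values in $(0,\frac12]$ such that $\xi(x)=R\rho^{-1}U(x/\rho)$ satisfies
\[
\|\xi\|_H=R\ \text{ a.s.},\qquad E\|\xi\|_V^{cR}<\infty,
\]
and \eqref{NS} has a continuum of solutions.

(ii) There is an $\mathcal F_T$-measurable $\Xi>0$, with $E\exp(\Xi^\theta)<\infty$ for all $\theta\in(0,1)$, such that \eqref{NS} has a continuum of solutions for $\xi(x)=\Xi\,(\sin2x_2,0)$.

In both cases these solutions have pairwise distinct values $u_0$. For each of them, $u_t-e^{(T-t)\Delta}E_t\xi$ is bounded in $V$ uniformly in $(t,\omega)$, and almost surely $u\in C([0,T];H^k)$ for every $k$.
\end{thm}

The next theorem shows that the exponent in (i) is close to optimal, and that $R$ cannot be small.

\begin{thm}\label{pos}
There are absolute constants $c_0,C_0>0$ such that \eqref{NS} has exactly one solution in each of the following cases:

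(i) $\|\xi\|_H\le c_0$ a.s.;

(ii) $\|\xi\|_H\le R$ a.s.\ for some $R\ge2$, and $E\|\xi\|_V^{C_0R\log R}<\infty$.
\end{thm}

\begin{rem}
(1) Let $q_*(R)$ be the infimum of all $q>0$ such that \eqref{NS} has exactly one solution whenever $\|\xi\|_H\le R$ a.s.\ and $E\|\xi\|_V^q<\infty$. Then $q_*(R)=0$ for $R\le c_0$, and for large $R$
\[
cR\le q_*(R)\le C_0R\log R .
\]
We do not know whether the logarithm is needed.

(2) The solutions in Theorem \ref{main} all coincide after a stopping time that is almost surely smaller than $T$. So the non-uniqueness is not caused by a singularity of their paths at time $T$.
\end{rem}

The proofs occupy the rest of this section and rest on four lemmas. The first allows us to work without $Z$.

\begin{lem}\label{crit}
Let $\xi\in L^2_{\mathcal F_T}(\Omega;H)$. Let $u$ be predictable, with $E\int_0^T(1+\|u_t\|_H^2)\|u_t\|_V^2dt<\infty$, and suppose that for every $t$
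\begin{equation}\label{cond}
u_t=E_t\Big[\xi+\int_t^T\big(\Delta u_r-B(u_r,u_r)\big)dr\Big]\quad\text{in }V^* .
\end{equation}
Then a modification of $u$ is a solution. If moreover $u$ is bounded in $V$ on $\Omega\times[0,b]$, then it is bounded in every $H^k$ on $\Omega\times[0,b']$ for each $b'<b$.
\end{lem}

\begin{proof}
The process $F=B(u,u)$ belongs to $L^2(\Omega\times[0,T];V^*)$. The linear equation $dv=-(\Delta v-F)dt+Z\,dW$, $v_T=\xi$, has a solution in the class of Definition \ref{def}. Indeed, each Fourier coefficient solves a scalar linear BSDE, and the partial sums converge by It\^o's formula and the Burkholder-Davis-Gundy inequality. Each Fourier coefficient $y$ of $u-v$ satisfies $y_t=-\mu E_t\int_t^Ty_r\,dr$ for some $\mu>0$, so it vanishes. This proves the first claim, and also the formula
\begin{equation}\label{mild}
u_t=E_t\Big[e^{(b-t)\Delta}u_b-\int_t^be^{(r-t)\Delta}B(u_r,u_r)\,dr\Big],\qquad t\le b\le T .
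\end{equation}
For real $k\ge1$ we have $\|B(v,v)\|_{H^{k-3/2}}\le C_k\|v\|_{H^k}^2$, and $e^{s\Delta}$ maps $H^{k-3/2}$ to $H^{k+1/4}$ with norm $O(s^{-7/8})$. So a bound in $H^k$ gives a bound in $H^{k+1/4}$ on any shorter interval, and we iterate.
\end{proof}

We shall perturb odd velocity fields, whose vorticities are even. Put $Q_L=[-\pi L,\pi L)^2$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. An odd field has mean zero on every $Q_L$. Poincar\'e's inequality and a sum over dyadic squares therefore give, for odd $v$,
\begin{equation}\label{hardy}
\|v\|_{L^2(Q_L)}\le CL\|\nabla v\|_{L^2(Q_L)},\qquad
\|\langle y\rangle^{-2}v\|_{L^2(Q_L)}\le C\|\nabla v\|_{L^2(Q_L)},
\end{equation}
with $C$ independent of $L$.

Let $\cE$ be the space of even functions in $L^2(\T^2)$ with mean zero. We treat the two parts of Theorem \ref{main} together.

\smallskip
\emph{Case (i):} $\cX$ is the space of even functions in $L^2(\R^2)$, and $U$ is a smooth compactly supported circular vortex.

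\emph{Case (ii):} $\cX=\cE$ and $U=(\sin2x_2,0)$.
\smallskip

For an even $f\in L^2$, on the plane or with mean zero on a torus, let $v[f]$ be the odd divergence free field with $\curl v[f]=f$ and $\nabla v[f]\in L^2$. It satisfies $\|\nabla v[f]\|_2=\|f\|_2$. On the plane it exists by density and \eqref{hardy}. It is unique because a harmonic field with square integrable gradient is constant. The Euler equation linearized at $U$ has the generator
\[
\cL f=-U\cdot\nabla f-Kf,\qquad Kf=v[f]\cdot\nabla\curl U,\qquad f\in\cX .
\]
The operator $-U\cdot\nabla$ generates a unitary group, and $K$ is compact by \eqref{hardy} and Rellich's theorem. By Duhamel's formula, $e^{\theta\cL}-e^{-\theta U\cdot\nabla}$ is compact for each $\theta>0$. Spectra always refer to the complexified space.

\begin{lem}\label{unst}
In case (i) one can choose $U$, supported in $\{|x|\le2\}$ and with $\|U\|_2=1$, so that $\cL$ has an eigenvalue with positive real part. In case (ii), $\cL$ has a positive eigenvalue.
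\end{lem}

\begin{proof}
(i) Let $U=\alpha(r)x^\perp$ have vorticity $\zeta(r)$, where $(r,\vartheta)$ are polar coordinates. For $f=g(r)e^{2i\vartheta}$ put
\[
\chi(r)=\int_0^\infty G(r,r')g(r')r'dr',\qquad G(r,r')=\Big(\frac{\min(r,r')}{\max(r,r')}\Big)^2 .
\]
The stream function of $f$ is $-\frac14\chi e^{2i\vartheta}$, and the radial component of $v[f]$ is $\frac{i}{2r}\chi e^{2i\vartheta}$. So $\cL f=-\frac{iz}{2}f$ means that $rg=\chi\zeta'/(z-4\alpha)$. If $\zeta'$ is supported in $I=[\frac12,\frac32]$, it suffices to find $z$ with $\operatorname{Im}z>0$ and a nonzero $\chi\in C^{1/2}(I)$ such that
\begin{equation}\label{rayl}
\chi=\mathcal G(z)\chi,\qquad \mathcal G(z)\chi(r):=\int_I\frac{G(r,r')\chi(r')}{z-4\alpha(r')}\,d\zeta(r').
\end{equation}
The operator $\mathcal G(z)$ maps boundedly into the Lipschitz functions. It is therefore compact on $C^{1/2}(I)$, and it is holomorphic for $\operatorname{Im}z>0$.

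First let $r_1=1/\sqrt3$, and let $\zeta_0$ equal $2$ on $[0,r_1)$, $-1$ on $[r_1,1)$, and $0$ for $r\ge1$. The total vorticity is zero, so the corresponding vortex is supported in the unit disc. We have
\[
\alpha_0(r_1)=1,\qquad \alpha_0(1)=0,\qquad d\zeta_0=-3\delta_{r_1}+\delta_1,\qquad G(r_1,1)=\tfrac13 .
\]
Thus \eqref{rayl} is a linear system for $(\chi(r_1),\chi(1))$, with determinant
\[
\Big(1+\frac3{z-4}\Big)\Big(1-\frac1z\Big)+\frac1{3z(z-4)}=\frac{(z-1)^2+1/3}{z(z-4)} .
\]
Its only zero in the upper half plane is $z_0=1+i/\sqrt3$. Fix a closed disc $D$ in that half plane, centered at $z_0$.

Now convolve this vortex with a radial mollifier of small width $\delta$. Then $\alpha_\delta\to\alpha_0$ uniformly on $I$. The measures $d\zeta_\delta$ are supported in $I$, have bounded total variation, and converge weakly to $d\zeta_0$. By Arzel\`a-Ascoli, $(\mathcal G_\delta(z)-\mathcal G_0(z))\chi\to0$ in the supremum norm, uniformly for $z\in D$ and $\|\chi\|_{C^{1/2}}\le1$. These functions are uniformly Lipschitz. By interpolation, $\mathcal G_\delta\to\mathcal G_0$ in operator norm, uniformly on $D$.

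Hence $(1-\mathcal G_\delta)^{-1}$ is uniformly bounded on $\partial D$ for small $\delta$. Suppose it existed on all of $D$ along a sequence $\delta\to0$. The maximum principle would bound it at $z_0$, and then $1-\mathcal G_0(z_0)$ would be injective, which is false. By the Fredholm alternative, \eqref{rayl} has a nonzero solution for small $\delta$ and some $z\in D$. Finally we multiply the vortex by a positive constant to get $\|U\|_2=1$.

(ii) Here $\cL f=-\sin(2x_2)\,\partial_1(f+4\Delta^{-1}f)$. Put $d_j=1-4/(1+4j^2)$, so that $d_0=-3$ and $\frac15=d_1\le d_j<1$ for $j\ne0$. For $f=\sum_{j\in\Z}d_j^{-1}z_j\cos(x_1+2jx_2)$, the equation $\cL f=\lambda f$ reads
\[
2\lambda z_j/d_j=z_{j+1}-z_{j-1},\qquad j\in\Z .
\]
We take $z_0=1$ and $z_{-j}=(-1)^jz_j$, which leaves the equations with $j\ge0$. Those with $j\ge1$ have the form $(2\lambda\operatorname{diag}(d_j^{-1})-\Sigma)z=(-1,0,0,\dots)$, with $\Sigma$ bounded and skew-symmetric on $\ell^2$. For $\lambda>0$ they have a unique solution, which is continuous in $\lambda$ and satisfies
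\[
\|z\|_{\ell^2}\le\frac1{2\lambda},\qquad -z_1=2\lambda\varphi(\lambda),\qquad \varphi(\lambda):=\sum_{j\ge1}\frac{z_j^2}{d_j} .
\]
The equation with $j=0$ is $-z_1=\lambda/3$, that is, $\varphi(\lambda)=\frac16$. For $\lambda=\frac1{10}$ the equation with $j=1$ gives $z_2-z_1=1$, so $\varphi(\frac1{10})\ge\frac12$. Since $\varphi(\lambda)\to0$ as $\lambda\to\infty$, a root exists.
\end{proof}

From now on $U$ is fixed in each case. Let $\bar u$ be a divergence free field on $[a,b]\times\T^2$, continuous in time with values in $C^\infty$. For $t\le r$, let $S(t,r)$ be the solution operator from time $r$ to time $t$ of
\[
-\partial_tf=\Delta f-\bar u_t\cdot\nabla f .
\]
Its adjoint solves $\partial_rg=\Delta g+\bar u_r\cdot\nabla g$ from $t$ to $r$. Both are contractions on every $L^m$. Nash's argument \cite{N58} is unaffected by a divergence free drift. With duality and interpolation it gives, for $f,g$ of mean zero and $2\le m\le\infty$,
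\begin{equation}\label{nash}
\|S(t,r)^*g\|_2\le \frac{C\|g\|_1}{(r-t)^{1/2}},\qquad \|S(t,r)f\|_m\le \frac{C\|f\|_2}{(r-t)^{1/2-1/m}},
\end{equation}
with an absolute constant. If $r-t\le1$, the mean need not vanish.

If $\bar u$ is odd, let $\Phi(t,r)$ be the solution operator on $\cE$ of
\begin{equation}\label{lin}
-\partial_tf=\Delta f-\bar u_t\cdot\nabla f-K_tf,\qquad K_tf=v[f]\cdot\nabla\curl\bar u_t .
\end{equation}
To compare it with $e^{\theta\cL}$ we use isometries $\iota_\ell:\cE\to\cX$. In case (i) we set $\iota_\ell f(y)=\ell f(\ell y)1_{Q_{1/\ell}}(y)$ for $0<\ell\le1$. In case (ii) we only allow $\ell=1$, and $\iota_1$ is the identity. For a field $\beta$ on $Q_{1/\ell}$ put
\[
|\beta|_*=\sup_{y\in Q_{1/\ell}}\langle y\rangle^2\big(|\beta|+|\nabla\beta|+|\nabla^2\beta|\big)(y).
\]
By scaling and \eqref{hardy},
\begin{equation}\label{strain}
\bar u_t(x)=\frac R\ell\,\beta_t\Big(\frac x\ell\Big)\quad\Longrightarrow\quad
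\|\nabla\bar u_t\|_\infty+\|K_t\|\le \frac{CR}{\ell^2}\,|\beta_t|_* .
\end{equation}

The operators $\Phi$ need not be close in norm to their inviscid limit. The next lemma gives instead an error that is independent of the length $N$ of the rescaled time interval. This will be enough.

\begin{lem}\label{pers}
For every $N>0$ there is $\eps\in(0,1)$ with the following property. Let $R\ge1/\eps$ and $b-a=N\ell^2/R$. Let $\bar u$ be odd and of the form in \eqref{strain}, with $|\beta_t-U|_*\le\eps$ on $[a,b]$. In case (i) assume $\ell\le\eps$ and $1\le\ell/\ell'\le1+\eps$. In case (ii) let $\ell=\ell'=1$. Then
\[
\|\iota_\ell\,\Phi(a,b)\,\iota_{\ell'}^*-e^{N\cL}\|\le3 .
\]
\end{lem}

\begin{proof}
Take any sequence of such data with $\eps_j\to0$. It suffices to show that the upper limit of the norms is at most $2$. In the variables $\theta=R(b-t)/\ell^2\in[0,N]$ and $y=x/\ell$, equation \eqref{lin} becomes
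\[
\partial_\theta g=R^{-1}\Delta g-\beta\cdot\nabla g-v[g]\cdot\nabla\curl\beta
\]
on the torus $Q_{1/\ell}$. Let $S_j(\theta,\theta')$ be the propagator of the first two terms, $K_j(\theta)$ the operator in the last term, and $\Phi_j$ the full propagator from $0$ to $N$. We regard all three as operators on $\cX$, by composing with the orthogonal projection onto the range of $\iota_\ell$.

First, $S_j(\theta,\theta')\to e^{-(\theta-\theta')U\cdot\nabla}$ strongly. These operators are contractions, so it is enough to test them on smooth, compactly supported functions of mean zero. The transport of such a function by $U$ stays smooth and supported in a fixed compact set. It solves the equation defining $S_j$ up to an error $O(\eps_j)$ in $L^2$, which proves the claim. The same argument applies to the adjoints.

Second, $K_j(\theta)\to K$ in norm, uniformly in $\theta$. By \eqref{hardy}, replacing $\beta$ by $U$ changes $K_j$ by $O(\eps_j)$. This settles case (ii). In case (i), make this replacement and let $g_j\to g$ weakly in $\cX$. The corresponding periodic velocity fields are bounded in $H^1_{\rm loc}(\R^2)$ by \eqref{hardy}. The mean of $g_j$ over $Q_{1/\ell}$ tends to zero. So every limit point of these fields is odd and divergence free, has curl $g$, and has gradient in $L^2(\R^2)$. It must be $v[g]$. Since $\nabla\curl U$ has compact support, $K_jg_j\to Kg$ strongly. As $K$ is compact, this implies $\|K_j-K\|\to0$.

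Now expand $\Phi_j$ by iterating Duhamel's formula. The term of order $k\ge1$ is, up to sign, an integral of products $S_jK_jS_j\cdots K_jS_j$, and its norm is at most $(CN)^k/k!$. Each product converges in norm, because $K$ is compact and both $S_j$ and $S_j^*$ converge strongly. By dominated convergence,
\[
\Phi_j-S_j(N,0)\longrightarrow\mathcal K:=e^{N\cL}-e^{-NU\cdot\nabla}\quad\text{in norm}.
\]
Finally, $\iota_{\ell'}=D_j\iota_\ell$, where the $D_j$ are unitary dilations that converge strongly to the identity. Since $\mathcal K$ is compact, $\mathcal KD_j^*\to\mathcal K$ in norm. Therefore
\[
\|\Phi_jD_j^*-e^{N\cL}\|\le\|S_j(N,0)D_j^*\|+\|e^{-NU\cdot\nabla}\|+o(1)\le2+o(1).\qedhere
\]
\end{proof}

Next we solve the nonlinear equation for a perturbation of a random field $\bar u$. The operators $S$, $\Phi$ and $K_t$ are then defined path by path. It is important that the constant below does not depend on the size of $\bar u$.

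\begin{lem}\label{block}
For every $\Lambda>0$ there is $C_\Lambda\ge1$ with the following property. Let $\bar u$ be as above, odd, adapted, and bounded in $C^2$ on $\Omega\times[a,b]$. Put $h=b-a$ and $e_t=\bar u_t\cdot\nabla\curl\bar u_t$, and assume that
\[
h\big(\|\nabla\bar u_t\|_\infty+\|K_t\|\big)\le\Lambda,\qquad \|e_t\|_2\le1,\qquad C_\Lambda h^{1/4}\le1 .
\]
Then for each $\mathcal F_b$-measurable $\eta$ with values in the unit ball of $\cE$ there is a predictable $\cE$-valued process $f$, with $\|f_t\|_2\le2e^\Lambda$, such that in the sense of distributions
\begin{equation}\label{weak}
f_t=E_t\Big[\eta+\int_t^b\big(\Delta f_r-\bar u_r\cdot\nabla f_r-K_rf_r-\dv(f_r\,v[f_r])-e_r\big)dr\Big].
\end{equation}
It has the form $f_t=E_t[\Phi(t,b)\eta]+\cR_t(\eta)$, where
\[
\|\cR_t(\eta)\|_2\le C_\Lambda(b-t)^{1/4},\qquad
\|\cR_t(\eta)-\cR_t(\eta')\|_2\le C_\Lambda h^{1/4}\|\eta-\eta'\|_{L^\infty(\Omega;\cE)} .
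\]
If $\bar u$ and $\eta$ depend only on the increments of $W$ after time $a$, then $f_a$ is deterministic. If they are deterministic, so is $f$.
\end{lem}

\begin{proof}
In this proof $C$ depends only on $\Lambda$. Let $g_r=S(t,r)^*g$ with $g$ smooth, and put
\[
z_r=g_r^2+\frac{2(r-t)}{1+2\Lambda}|\nabla g_r|^2 .
\]
Then
\[
(\partial_r-\Delta-\bar u_r\cdot\nabla)z_r\le\Big(-2+\frac{2+4(r-t)\|\nabla\bar u_r\|_\infty}{1+2\Lambda}\Big)|\nabla g_r|^2\le0 .
\]
Hence $z_r\le S(t,r)^*(g^2)$, and \eqref{nash} gives $\|\nabla g_r\|_4\le C(r-t)^{-3/4}\|g\|_2$. By duality,
\[
\|S(t,r)\dv F\|_2\le C(r-t)^{-3/4}\|F\|_{4/3}.
\]
We also have $\|\Phi(t,r)\|\le e^\Lambda$, $\|K_s\|\le\Lambda/h$, and
\[
\Phi(t,r)=S(t,r)-\int_t^r\Phi(t,s)K_sS(s,r)\,ds .
\]
Since $\|v[f']\|_4\le C\|f'\|_2$, it follows that
\begin{equation}\label{bil}
\|\Phi(t,r)\dv(f\,v[f'])\|_2\le C(r-t)^{-3/4}\|f\|_2\|f'\|_2,\qquad f,f'\in\cE .
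\end{equation}

For a predictable $f$ with $\|f_t\|_2\le2e^\Lambda$ define
\[
\tilde f_t=\Phi(t,b)\eta-\int_t^b\Phi(t,r)\big(\dv(f_r\,v[f_r])+e_r\big)dr .
\]
By \eqref{bil}, the integral has norm at most $C(b-t)^{1/4}$. It is Lipschitz in $f$, with constant $Ch^{1/4}$, for the norm $\sup_t\|f_t\|_{L^\infty(\Omega;\cE)}$. If $C_\Lambda$ is large enough, $f\mapsto(E_t\tilde f_t)_t$ is thus a contraction of this ball with constant $\frac12$. Its fixed point is $2e^\Lambda$-Lipschitz in $\eta$, which gives the bounds on $\cR$. The last two assertions hold for the Picard iterates starting at zero, and hence for $f$.

It remains to check \eqref{weak}. Write $\mathcal A_r=\Delta-\bar u_r\cdot\nabla-K_r$. For each path and each smooth $\varphi\in\cE$,
\[
\langle\tilde f_t,\varphi\rangle=\langle\eta,\varphi\rangle+\int_t^b\big(\langle\tilde f_r,\mathcal A_r^*\varphi\rangle-\langle\dv(f_r\,v[f_r])+e_r,\varphi\rangle\big)dr .
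\]
The variable $\mathcal A_r^*\varphi$ is $\mathcal F_r$-measurable and bounded in $L^2$. After applying $E_t$ we may therefore replace $\tilde f_r$ by $E_r\tilde f_r=f_r$.
\end{proof}

We are now ready for the main proof.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. The probability of success.}
The operator $e^{\cL}$ is a compact perturbation of a unitary operator. So its spectrum outside the closed unit disc consists of isolated eigenvalues. By Lemma \ref{unst} there is at least one. Choose $\varrho>1$, smaller than the spectral radius, such that the circle $\{|z|=\varrho\}$ misses the spectrum. Let $P_+\ne0$ and $P_-=1-P_+$ be the spectral projections for the outside and the inside of this circle. They are real operators.

For an integer $N$ put
\[
p=\varrho^{-N},\qquad \cT=p\,e^{N\cL},\qquad \cT^-=(\cT|_{\operatorname{Ran}P_+})^{-1}P_+ .
\]
By the spectral radius formula we can fix $N$ so large that
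\begin{equation}\label{hyp}
\|\cT P_-\|\le\tfrac18,\qquad \|\cT^-\|\le\tfrac18,\qquad 5p\,(1+\|P_-\|)\le\tfrac18 .
\end{equation}
Let $\eps$ be given by Lemma \ref{pers} for this $N$.

\emph{Step 2. The terminal value.}
We define sequences $R_n$ and $\ell_n$, $n\ge0$, by
\[
\begin{array}{lll}
\text{case (i):}&R_n=R,&\ell_n=\ell_0\kappa^{-n},\quad \kappa^{-2}=1-\dfrac N{\tau R};\\[2mm]
\text{case (ii):}&R_n=(n+n_0)\log^2(n+n_0),\quad&\ell_n=1 .
\end{array}
\]
In case (i) we shall choose $\tau\in(0,1)$ small and then $R_0\ge4N/\tau$ large, both independently of $T$. For given $R\ge R_0$ and $T$ we then take $\ell_0\le\min(\eps,\frac12)$ small. In case (ii) we take $n_0$ large. Put
\[
h_n=\frac{N\ell_n^2}{R_n},\qquad s_n=\sum_{j\ge n}h_j,\qquad t_n=T-s_n,\qquad U_n(x)=\frac{R_n}{\ell_n}U\Big(\frac x{\ell_n}\Big).
\]
In case (i), $s_n=\tau\ell_n^2$. In both cases $s_0$ is finite and can be made as small as we wish. In particular we may assume $t_0>0$ and $R_n\ge1/\eps$.

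Choose $z_*\in\R$ so that the independent events
\[
A_n=\{W_{t_{n+1}}-W_{t_n}>z_*\sqrt{h_n}\}
\]
have probability $p$. Let $J$ be the first $n\ge0$ for which $A_n$ does not occur. Then $\mathbb P(J=n)=p^n(1-p)$ and $\{J\ge n\}\in\mathcal F_{t_n}$. We set
\[
\xi=U_J .
\]

In case (i), $\|\xi\|_H=R$ and $\|\xi\|_V=\kappa^J\|U_0\|_V$. Put $c=\tau/N$. Since $\log\kappa\le N/(\tau R)$, we have $p\kappa^{cR}\le pe<1$, so $E\|\xi\|_V^{cR}<\infty$. In case (ii), $\Xi=R_J$ has the stated integrability, because $R_n^\theta=o(n)$ for $\theta<1$. In both cases $\xi\in L^4(\Omega;V)$.

\emph{Step 3. An approximate solution.}
Let $\bar u_t=e^{(T-t)\Delta}E_t\xi$. This field is odd, and
\begin{equation}\label{heat}
\bar u_t=E_t\Big[\bar u_b+\int_t^b\Delta\bar u_r\,dr\Big],\qquad t\le b\le T .
\end{equation}
On $\{J\ge n\}\times[t_n,t_{n+1}]$ it coincides with
\begin{equation}\label{mix}
\bar u^n_t=\sum_{j\ge0}\pi_j\,e^{(T-t)\Delta}U_{n+j},
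\end{equation}
where $\pi_0=1-\mathbb P(A_n|\mathcal F_t)$ and $\pi_j=\mathbb P(A_n|\mathcal F_t)p^{j-1}(1-p)$ for $j\ge1$. We use \eqref{mix} to define $\bar u^n$ on all of $\Omega\times[t_n,t_{n+1}]$. It depends only on the increments of $W$ after $t_n$. On $\{J=n\}\times[t_{n+1},T]$ we have $\bar u_t=e^{(T-t)\Delta}U_n$, which is also of the form \eqref{mix}, with $\pi_0=1$.

Consider any field of the form \eqref{mix} with $t\in[t_n,T]$, $\sum\pi_j=1$ and $0\le\pi_j\le4^{1-j}$. Write it as $R_n\ell_n^{-1}\beta_t(x/\ell_n)$, and let $e_t$ be its residual as in Lemma \ref{block}. We claim that the parameters can be chosen so that, for all $n$,
\begin{equation}\label{close}
|\beta_t-U|_*\le\eps,\qquad \|e_t\|_2\le1 .
\end{equation}
At $t=T$ this is needed only for $\pi_0=1$, where it is trivial.

In case (ii), $\beta_t=e^{-4(T-t)}\sum_j\pi_j(R_{n+j}/R_n)\,U$ and $e_t=0$. As $n_0\to\infty$ we have $s_0\to0$ and $\sup_nR_{n+1}/R_n\to1$. This gives \eqref{close}.

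In case (i), $\beta_t$ is the periodization, with period $2\pi/\ell_n$, of the planar field
\[
\sum_j\pi_j\,e^{\sigma\Delta}\big(\kappa^jU(\kappa^j\,\cdot)\big),\qquad \sigma=(T-t)/\ell_n^2\le\tau .
\]
Define $|\cdot|_{**}$ like $|\cdot|_*$, but on all of $\R^2$ and with the weight $\langle y\rangle^5$. For $y\in Q_L$, $L\ge1$ and $k\in\Z^2$ we have $\langle y+2\pi Lk\rangle^{-5}\le\langle y\rangle^{-2}\langle k\rangle^{-3}$. So periodization is bounded from $|\cdot|_{**}$ to $|\cdot|_*$, uniformly in $n$. It leaves $U$ unchanged on $Q_{1/\ell_n}$. The operators $e^{\sigma\Delta}$, $\sigma\le1$, are uniformly bounded for $|\cdot|_{**}$, and
\[
|e^{\sigma\Delta}U-U|_{**}\le C\sigma,\qquad |\mu U(\mu\,\cdot)-U|_{**}\le C(\mu^3-1)\quad(\mu\ge1).
\]
Therefore
\[
|\beta_t-U|_*\le C\tau+C\sum_{j\ge1}4^{1-j}(\kappa^{3j}-1).
\]
We fix $\tau$ so that the first term is at most $\eps/2$. We then fix $R_0$ so that, for all $R\ge R_0$, the second term is at most $\eps/2$ and $\kappa\le1+\eps$.

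For the residual, put $s=T-t\in(0,1]$. The field \eqref{mix} is the periodization of a planar field $\phi$, given by the same formula with the planar heat semigroup. This $\phi$ is a circular vortex, so $\phi\cdot\nabla\curl\phi=0$. Let $\phi'$ be the sum of its other periodic copies. Each $U_j$ is supported in the unit disc and satisfies $\|U_j\|_1\le CR$. The other copies of that disc are at distance more than $2$ from $Q_1$. The Gaussian kernel gives
\[
\|\phi\|_{C^2}\le CRs^{-2},\qquad\|\phi'\|_{C^2(Q_1)}\le CRe^{-1/(2s)} .
\]
Hence $\|e_t\|_2\le CR^2s^{-2}e^{-1/(2s)}$, which is at most $1$ if $\ell_0$ is small. This proves \eqref{close}.

\emph{Step 4. Reduction to a deterministic recursion.}
We look for solutions of the form $u=\bar u+v[f]$.

First consider the interval $[t_{n+1},T]$ with the deterministic background $e^{(T-t)\Delta}U_n$. In case (ii), $\hat f^n=0$ solves \eqref{weak} there with $\eta=0$. In case (i) the length of the interval is at most $\ell_n^2$. By \eqref{strain} and \eqref{close}, Lemma \ref{block} applies with $\Lambda=CR$ when $\ell_0$ is small. It gives a deterministic solution $\hat f^n$ with $\eta=0$. In both cases
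\begin{equation}\label{killed}
\|\hat f^n_t\|_2\le C'(T-t)^{1/4}\le1,
\end{equation}
where $C'$ does not depend on $n$, $\ell_0$ or $n_0$. Put $\hat g_n=\hat f^n_{t_{n+1}}$.

Next consider $[t_n,t_{n+1}]$ with the background $\bar u^n$. By \eqref{strain} and \eqref{close}, Lemma \ref{block} applies with $\Lambda=CN$ when $s_0$ is small. For $g$ in the unit ball of $\cE$ take
\begin{equation}\label{eta}
\eta=g\,1_{A_n}+\hat g_n1_{A_n^c},
\end{equation}
and let $F_n(g)$ be the value at $t_n$ of the resulting solution. It is deterministic, and
\[
F_n(g)=E[1_{A_n}\Phi(t_n,t_{n+1})g]+E[1_{A_n^c}\Phi(t_n,t_{n+1})\hat g_n]+\cR_{t_n}(\eta).
\]
Write $\iota_n=\iota_{\ell_n}$, and define $\cN_n$ on the unit ball of $\cX$ by
\[
\iota_nF_n(\iota_{n+1}^*y)=\cT y+\cN_n(y).
\]
By \eqref{close}, Lemma \ref{pers} applies to every path of $\bar u^n$. Since $\mathbb P(A_n)=p$, the Lipschitz constant of $\cN_n$ is at most $3p+C_\Lambda s_0^{1/4}$. By \eqref{killed}, $\|\cN_n(0)\|\le(e^\Lambda C'+C_\Lambda)s_0^{1/4}$. We now fix $\ell_0$, or $n_0$, so that for all $n$
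\begin{equation}\label{Nn}
\operatorname{Lip}(\cN_n)\le4p,\qquad \sup_{\|y\|\le1}\|\cN_n(y)\|\le5p .
\end{equation}

\emph{Step 5. Bounded solutions of the recursion.}
We use the Lyapunov-Perron method. Fix $\gamma\in\operatorname{Ran}P_+$ with $\|\gamma\|\le\frac12$. For a sequence $y=(y_n)_{n\ge0}$ in the unit ball of $\cX$ define
\[
\Psi(y)_n=\cT P_-y_{n+1}+P_-\cN_n(y_{n+1})+
\begin{cases}\gamma,&n=0,\\ \cT^-\big(y_{n-1}-\cN_{n-1}(y_n)\big),&n\ge1.\end{cases}
\]
By \eqref{hyp} and \eqref{Nn}, $\Psi$ maps the unit ball of $\ell^\infty(\cX)$ into itself and has Lipschitz constant at most $\frac12$. Let $y$ be its fixed point. Apply $P_-$ to the equation with index $n$, and $\cT P_+$ to the equation with index $n+1$. Together they give
\[
y_n=\cT y_{n+1}+\cN_n(y_{n+1})=\iota_nF_n(\iota_{n+1}^*y_{n+1}).
\]
Also $P_+y_0=\gamma$. Thus the functions $g_n=\iota_n^*y_n$ satisfy
\begin{equation}\label{orbit}
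\|g_n\|_2\le1,\qquad g_n=F_n(g_{n+1}),\qquad P_+\iota_0g_0=\gamma .
\end{equation}

\emph{Step 6. Assembling the solutions.}
Let $f^n$ be the solution on $[t_n,t_{n+1}]$ with terminal value \eqref{eta} for $g=g_{n+1}$. Set $f_T=0$ and
\[
f_t=1_{\{J\ge n\}}f^n_t+\sum_{j<n}1_{\{J=j\}}\hat f^j_t,\qquad t\in[t_n,t_{n+1}] .
\]
By \eqref{eta} and \eqref{orbit}, the two definitions at each $t_{n+1}$ agree. The process $f$ is bounded in $\cE$. Since $J<\infty$ a.s., \eqref{killed} shows that $f_t\to0$ a.s.\ as $t\to T$.

Put $u=\bar u+v[f]$ on $[t_0,T]$. The indicators above are $\mathcal F_{t_n}$-measurable. So $f$ satisfies \eqref{weak} on each $[t_n,t_{n+1}]$, with background $\bar u$ and $\eta=f_{t_{n+1}}$. Moreover,
\[
\curl B(u_t,u_t)=e_t+\bar u_t\cdot\nabla f_t+K_tf_t+\dv(f_t\,v[f_t]) .
\]
Together with \eqref{heat}, this gives
\[
u_t=E_t\Big[u_{t_n}+\int_t^{t_n}\big(\Delta u_r-B(u_r,u_r)\big)dr\Big],\qquad t_0\le t\le t_n .
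\]
By Doob's inequality, $\sup_t\|u_t\|_V\le C+\sup_tE_t\|\xi\|_V$ belongs to $L^4(\Omega)$. Also $u_{t_n}\to\xi$ in $L^4(\Omega;V)$. Letting $n\to\infty$, we obtain \eqref{cond} on $[t_0,T]$.

The value $u_{t_0}=e^{s_0\Delta}E\xi+v[g_0]\in V$ is deterministic. For $t<t_0$, let $u_t$ be the value at time $t_0-t$ of the deterministic 2D Navier-Stokes flow starting from $u_{t_0}$. Then \eqref{cond} holds on $[0,T]$, and $u$ is a solution by Lemma \ref{crit}. The difference $u-\bar u$ is bounded in $V$.

By \eqref{orbit}, distinct $\gamma$ give distinct $u_{t_0}$. The deterministic flow is injective \cite{BT73,CF88}, so they also give distinct $u_0$.

It remains to check smoothness. For each $n$, the process $u$ is bounded in $V$ on $\Omega\times[0,t_n]$ by \eqref{close}. By Lemma \ref{crit} and interpolation, it is continuous on $[0,T)$ in every $H^k$. On $[t_{J+1},T]$ it is, up to time reversal, the strong solution of the deterministic equation with the smooth initial value $U_J$. Hence it is smooth up to $T$.
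\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
[Stability]. Let $u,u'$ be solutions with terminal values $\xi,\xi'$. Put $w=u-u'$, and let $2\le m<\infty$ and $m'=m/(m-1)$. We use H\"older's inequality, the Calder\'on-Zygmund bound $\|\nabla u\|_m\le Cm\|\curl u\|_m$, and Ladyzhenskaya's inequality. They give
\[
2|\langle B(w,u),w\rangle|\le Cm\|\curl u\|_m\|w\|_H^{2/m'}\|w\|_V^{2/m}\le\|w\|_V^2+\lambda\|w\|_H^2,
\]
where $\lambda_t=C(m\|\curl u_t\|_m)^{m'}$ and $C$ is absolute. Put $\Gamma_t=\exp\int_0^t\lambda_r\,dr$. If $\Gamma_T<\infty$ a.s., It\^o's formula shows that $\Gamma_t\|w_t\|_H^2-\int_0^t\|w_r\|_V^2dr$ is a local submartingale. Hence
\begin{equation}\label{stab}
E\|w_t\|_H^2+E\int_t^T\|w_r\|_V^2dr\le E\big[\Gamma_T\|\xi-\xi'\|_H^2\big],
\end{equation}
provided that $\Gamma_T\sup_t\|w_t\|_H^2$ is integrable. Note that $\Gamma$ depends only on $u$.

[A uniform bound]. Assume $\|\xi\|_H\le R$ a.s. Let $\xi^n$ be the projection of $\xi$ onto the frequencies of size at most $n$. It is bounded in $V$, so (WP) gives a solution $u^n$. Let $\lambda^n$ and $\Gamma^n$ correspond to $u^n$. By \eqref{energy},
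\begin{equation}\label{bmo}
\|u^n_t\|_H\le R,\qquad 2E_t\int_t^T\|u^n_r\|_V^2dr\le R^2 .
\end{equation}
We claim that, for a suitable $m$,
\begin{equation}\label{Gam}
\sup_nE(\Gamma^n_T)^2<\infty .
\end{equation}

In case (i) take $m=2$ and $R=c_0$. By \eqref{bmo}, $E_t\int_t^T2\lambda^n_r\,dr\le\frac12$ if $c_0$ is small. Iterated conditioning gives $E(\int_0^T2\lambda^n_r\,dr)^k\le k!\,2^{-k}$, and \eqref{Gam} follows.

In case (ii) take $m=2+\log R$, so that $(mR)^{m'}\le CR\log R$. Let $\zeta=\curl u^n$, and let $S$ be the propagator with drift $u^n$. By Lemma \ref{crit}, $u^n$ is smooth before time $T$. For smooth $g$ and $r\in[t,T)$, the product rule shows that $\langle\zeta_r,S(t,r)^*g\rangle$ is a local martingale, and it is bounded. Hence $\zeta_t=E_t[S(t,r)\zeta_r]$, and \eqref{nash} yields
\[
\|\zeta_t\|_m\le C(r-t)^{-1/2+1/m}E_t\|u^n_r\|_V,\qquad t<r<T .
\]
Put $s=T-t$ and $Y=\sup_tE_t\|\xi\|_V$. We use the last inequality twice. First, average it over $r\in[T-s/2,T)$ and apply \eqref{bmo}. Second, let $r\to T$, noting that \eqref{mild} gives $\|u^n_r\|_V\le E_r\|\xi\|_V+C_n(T-r)^{1/4}$. The two bounds combine to
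\[
\|\zeta_t\|_m\le CRs^{-1/m'}\min(1,\sqrt s\,Y/R).
\]
Consequently,
\[
\int_0^T\lambda^n_t\,dt\le CR\log R\int_0^T\min\Big(1,\frac{\sqrt s\,Y}R\Big)\frac{ds}s
\le 2CR\log R\,\Big(1+\log^+\frac{\sqrt T\,Y}R\Big).
\]
Thus $(\Gamma_T^n)^2\le(e+e\sqrt T\,Y/R)^{C_0R\log R}$ for an absolute $C_0\ge1$. Doob's inequality gives \eqref{Gam}.

[Existence]. By \eqref{stab}, \eqref{bmo} and \eqref{Gam},
\[
E\|u^n_t-u^k_t\|_H^2+E\int_t^T\|u^n_r-u^k_r\|_V^2dr\le C\big(E\|\xi^n-\xi^k\|_H^4\big)^{1/2}\longrightarrow0
\]
as $n,k\to\infty$. The limit $u$ belongs to $L^2(\Omega\times[0,T];V)$ and satisfies $\|u_t\|_H\le R$. Moreover, $B(u^n,u^n)\to B(u,u)$ in $L^1(\Omega\times[0,T];V^*)$. So $u$ satisfies \eqref{cond}, and it is a solution by Lemma \ref{crit}.

[Uniqueness]. Any solution $u'$ with terminal value $\xi$ satisfies $\|u'_t\|_H\le R$ by \eqref{energy}. So \eqref{stab} applies to $u^n$ and $u'$, and it shows that $u^n_t\to u'_t$ in $L^2(\Omega;H)$. Hence $u'=u$.
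\end{proof}

\section{Applications}

\subsection{BSPDEs with a Lyapunov condition}

The theorem of Liu and Zhu \cite{LZ19} concerns the equation $dX_t=-A(t,X_t,Z_t)dt+Z_tdW_t$. Its hypotheses are a basis that is orthogonal in both $H$ and $V$ (H0), hemicontinuity (H1), local monotonicity (H2), a Lyapunov condition in $V$ (H3) and a growth bound (H4).

\begin{exa}
Under (H0)-(H4), the assumption $\xi\in L^\infty(\Omega;V)$ in \cite[Theorem 2.2]{LZ19} cannot be replaced by $\xi\in\bigcap_{q<\infty}L^q(\Omega;V)$. Nor can it be replaced by $\xi\in L^\infty(\Omega;H)\cap L^q(\Omega;V)$, for any finite $q$. In both cases uniqueness fails among solutions with $E\sup_t\|X_t\|_V^2<\infty$.
\end{exa}

\begin{proof}
Take $A(v)=\Delta v-B(v,v)$. The Fourier basis gives (H0), and (H1) is clear. Ladyzhenskaya's inequality gives
\[
{}_{V^*}\langle A(v_1)-A(v_2),v_1-v_2\rangle_V\le C\|v_2\|_V^2\|v_1-v_2\|_H^2,\qquad \|A(v)\|_{V^*}\le C(1+\|v\|_V^2),
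\]
which are (H2) and (H4). For a trigonometric polynomial $v$ we have $\langle v\cdot\nabla\curl v,\curl v\rangle=0$. So $\langle A(v),v\rangle_V=-\|\Delta v\|_H^2\le0$, which is (H3). Now apply Theorem \ref{main}(ii), and Theorem \ref{main}(i) with $cR\ge q$.
\end{proof}

\subsection{Density of non-uniqueness and failure of continuity}

One might hope to select a solution by approximating $\xi$ with bounded terminal values. This is not possible.

\begin{exa}
Let $2\le q<\infty$.

(1) The terminal values with more than one solution form a dense and meagre subset of $L^q_{\mathcal F_T}(\Omega;V)$, and also of $L^2_{\mathcal F_T}(\Omega;H)$.

(2) Let $u$ be any of the solutions in Theorem \ref{main}(ii). There are $\xi^n\in L^\infty_{\mathcal F_T}(\Omega;V)$, converging to $\xi$ in $L^q(\Omega;V)$, whose solutions satisfy $u^n_0\to u_0$ in $V$. Hence the map $\xi\mapsto u_0$ defined by (WP) has no continuous extension to $L^q_{\mathcal F_T}(\Omega;V)$.
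\end{exa}

\begin{proof}
Let $\xi$, $t_n$ and $s_n$ be as in the proof of Theorem \ref{main}(ii).

(1) Let $\xi^0\in L^\infty_{\mathcal F_T}(\Omega;V)$ have the solution $u^0$, and let $A\in\mathcal F_{t_0}$ have small positive probability. Then $1_A\xi+1_{A^c}\xi^0$ is close to $\xi^0$. For each solution $u$ of Theorem \ref{main}(ii), the process $1_Au+1_{A^c}u^0$ solves the equation on $[t_0,T]$ with this terminal value. Its value at $t_0$ is bounded in $V$, so (WP) extends it to $[0,T]$. These solutions are distinct, which proves density.

For $m=2$, the weight $\Gamma$ of $u^0$ is bounded. By \eqref{stab}, all solutions with terminal value near $\xi^0$ are near $u^0$ in $L^2(\Omega\times[0,T];V)$. So for each $k$ there is a dense open set of terminal values for which any two solutions are at distance less than $1/k$. On the intersection of these sets there is at most one solution.

(2) For a functional $X$ of $W$, let $X^{(s)}$ be the same functional of $W_{s+\cdot}-W_s$. This operation preserves $L^q$ norms. Also $X^{(s)}\to X$ in $L^q$ as $s\to0$, as one sees first for bounded continuous cylinder functionals.

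Put $\xi^n=(u_{t_n})^{(s_n)}$. It is $\mathcal F_T$-measurable and bounded in $V$. Since $u_{t_n}\to\xi$ in $L^q(\Omega;V)$, also $\xi^n\to\xi$. The equation is autonomous, so $u^n_t=(u_{t-s_n})^{(s_n)}$ on $[s_n,T]$. In particular $u^n_{s_n}=u_0$. Thus $u^n_0$ is the deterministic evolution of $u_0$ over the time $s_n$, and it converges to $u_0$.
\end{proof}

\subsection{Backward stochastic 3D Navier-Stokes equation}

In \cite{LZ19} the three-dimensional equation is treated after adding a taming term. For the original equation we obtain the following.

\begin{exa}
The unforced backward stochastic Navier-Stokes equation on $\T^3$ has a continuum of adapted solutions for some smooth terminal value with deterministic kinetic energy. These solutions have bounded energy, are almost surely smooth in space on $[0,T]$, and satisfy the energy identity \eqref{energy}.
\end{exa}

\begin{proof}
Let $(u,Z)$ be a solution from Theorem \ref{main}(i). The fields $(u(x_1,x_2),0)$ and $(Z(x_1,x_2),0)$ solve the three-dimensional equation and have the stated properties.
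\end{proof}

\begin{rem}
(1) In particular, neither an energy inequality of Leray-Hopf type nor smoothness of the paths is a uniqueness criterion for the backward stochastic equation.

(2) The randomness of $\xi$ is essential in our construction, which says nothing about deterministic data. We have also not treated no-slip boundary conditions, or 3D terminal values that are bounded in $H^1$.
\end{rem}

\end{document}
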